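\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\Lipk}{{\mathrm{Lip}}_{0\mathcal{K}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\D}{Der}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The local directional Bishop-Phelps-Bollob\'as theorem]{A short proof of the local directional Bishop-Phelps-Bollob\'as theorem for Lipschitz compact maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

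\begin{document}

\begin{abstract}
G.~Choi, Y.~S.~Choi and M.~Mart\'in proved that a pair $(X,Y)$ has the local directional Bishop-Phelps-Bollob\'as property for Lipschitz compact maps when $X$ is uniformly convex and $(\F(X),Y)$ has the Bishop-Phelps-Bollob\'as property for compact operators. We give a short elementary proof by rank-one perturbations. It uses neither Lipschitz-free spaces nor the second hypothesis, so the theorem holds for every Banach space $Y$. If $Y$ is uniformly convex too, the same construction works for all Lipschitz maps.
\end{abstract}

\maketitle

\section{Introduction \& Preliminaries}

The Bishop-Phelps-Bollob\'as theorem says that a functional which almost attains its norm at some point is close to one which attains its norm at a nearby point. For Lipschitz functions on a Banach space, the literal analogue is false: those attaining their norm at a pair of points are not even dense \cite[Theorem 2.3]{KMS}. Kadets, Mart\'in and Soloviova recovered a positive result by allowing the pair to shrink to a point along a direction, and Choi, Choi and Mart\'in \cite{CCM} extended it to vector-valued maps. The purpose of this note is to simplify the proof of that extension.

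All Banach spaces are real and nonzero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$, and $[a,b]$ for the segment with ends $a$ and $b$. A \emph{pair} is an element of $\widetilde X=\{(a,b)\in X^2\colon a\neq b\}$. The \emph{length} and the \emph{direction} of a pair $p=(a,b)$, and the \emph{slope} at $p$ of a map $f\colon X\longrightarrow Y$, are
$$
|p|=\|a-b\|,\qquad \vec p=\frac{a-b}{\|a-b\|},\qquad f[p]=\frac{f(a)-f(b)}{\|a-b\|}.
$$
\emph{Reversing} $p$, that is, replacing it by $(b,a)$, changes the signs of $\vec p$ and $f[p]$. The Lipschitz maps $f\colon X\longrightarrow Y$ vanishing at $0$ form a Banach space $\Lip(X,Y)$ under the norm $\|f\|=\sup_p\|f[p]\|$. Such a map is \emph{Lipschitz compact} if its set of slopes is relatively compact, and $\Lipk(X,Y)$ is the subspace of these maps.

\begin{definition}[\cite{KMS,CCM}]
A map $g\in\Lip(X,Y)$ \emph{attains its norm locally directionally at $\bar x\in X$ in the direction $u\in S_X$ toward $z\in Y$} if $\|z\|=\|g\|$ and there are pairs $p_n=(a_n,b_n)$ with
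$$
a_n,b_n\longrightarrow\bar x,\qquad \vec p_n\longrightarrow u,\qquad g[p_n]\longrightarrow z.
$$
\end{definition}

We can now state the theorem in question. Here $\F(X)$ is the Lipschitz-free space over $X$, and BPBp stands for the Bishop-Phelps-Bollob\'as property of \cite{AAGM}. Neither notion will appear in our proofs.

\begin{theorem}[{\cite[Theorem 4.1]{CCM}}]\label{thm:CCM}
Let $X$ be uniformly convex, and suppose that $(\F(X),Y)$ has the BPBp for compact operators. Then every $\eps>0$ admits $\eta>0$ with the following property. If $\rho\colon\widetilde X\longrightarrow(0,\infty)$ is any function, $f\in S_{\Lipk(X,Y)}$, and $p=(x,y)$ is a pair with $\|f[p]\|>1-\eta$, then some $g\in S_{\Lipk(X,Y)}$ attains its norm locally directionally at a point $\bar x$ in a direction $u$ toward a vector $z\in S_Y$, with
$$
\|g-f\|<\eps,\qquad \|u-\vec p\,\|<\eps,\qquad \dist(\bar x,[x,y])<\eps\rho(x,y).
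$$
\end{theorem}

With $\rho\equiv1$, this conclusion is called the \emph{local directional Bishop-Phelps-Bollob\'as property} (LDirA-BPBp) \emph{for Lipschitz compact maps}. Writing $\Lip$ for $\Lipk$ gives the LDirA-BPBp \emph{for Lipschitz maps}.

The proof in \cite{CCM} follows the scalar one in \cite[Theorem 5.3]{KMS}, and we know of no other. It linearizes $f$ on $\F(X)$ and applies the BPBp. The resulting norming point is approximated by convex combinations of molecules, and an averaging argument extracts from them pairs which almost norm both the new map and an auxiliary function. This function, built from a linear functional and a tent, controls the direction and the position of the pairs. The whole procedure is then iterated.

In Section~\ref{sec:main} we instead \emph{add} a small multiple of the auxiliary function to $f$. The triangle inequality then shows that every almost norming pair of the sum is close to the original pair. This replaces the linearization, the BPBp, the convex approximation and the averaging argument. It also removes the hypothesis on $(\F(X),Y)$ and gives an explicit $\eta$ depending only on $X$ and $\eps$.

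The ingredients have earlier sources. The auxiliary function and the use of short pairs come from \cite{KMS} and \cite[Lemma 4.3]{CCM}. Iterated rank-one perturbations go back to Lindenstrauss \cite{Lin}. They were used by Kim and Lee \cite{KL}, and by Acosta, Becerra-Guerrero, Garc\'ia and Maestre \cite{ABGM}, to prove the BPBp for linear operators on a uniformly convex space, and our proof is a Lipschitz counterpart of theirs. For strong norm attainment, a result valid for all range spaces was obtained by Chiclana and Mart\'in \cite{CM} on uniformly Gromov concave metric spaces, a class which contains no Banach space.

Section~\ref{sec:RNP} is independent of Section~\ref{sec:main}. It shows that a rank-one perturbation also shortens one implication of the characterization of the Radon-Nikod\'ym property in \cite[Theorem 3.1]{CCM}.

We close with the two elementary facts needed for the main proof. First, $X$ is \emph{uniformly convex} when its modulus of convexity
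$$
\delta_X(t)=\inf\bigl\{1-\tfrac12\|u+u'\|\colon u,u'\in B_X,\ \|u-u'\|\geq t\bigr\}\qquad(0<t<1)
$$
is positive. This function is nondecreasing, and taking $u\in S_X$ and $u'=(1-t)u$ shows that $2\delta_X(t)\leq t$. For $u,u'\in S_X$ and $x^*\in S_{X^*}$ we have
\begin{equation}\label{eq:uc}
x^*(u)=1\ \text{ and }\ x^*(u')>1-2\delta_X(t)\quad\Longrightarrow\quad\|u-u'\|<t,
\end{equation}
because $\frac12\|u+u'\|\geq\frac12x^*(u+u')>1-\delta_X(t)$.

Second, cut the segment of a pair $p=(a,b)$ into $N$ equal pieces, oriented like $p$. Then $f[p]$ is the average of the slopes of $f$ at the pieces. Hence
\begin{equation}\label{eq:short}
\text{there are arbitrarily short pairs $q$ in $[a,b]$ with }\ \vec q=\vec p\ \text{ and }\ \|f[q]\|\geq\|f[p]\|.
\end{equation}

\section{Local directional Bishop-Phelps-Bollob\'as property for arbitrary range spaces}\label{sec:main}

The following is our main result. Theorem~\ref{thm:CCM} follows from it by taking $r=\eps\rho(x,y)$.

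\begin{theorem}\label{thm:main}
Let $X$ be a uniformly convex Banach space and let $Y$ be any Banach space. Let $0<\eps<1$ and $\eta=\frac{\eps}{6}\,\delta_X\bigl(\frac{\eps}{6}\bigr)$. Suppose that $f\in S_{\Lipk(X,Y)}$ and a pair $p=(x,y)$ satisfy $\|f[p]\|>1-\eta$. Then, for every $r>0$, some $g\in S_{\Lipk(X,Y)}$ attains its norm locally directionally at a point $\bar x$ in a direction $u$ toward a vector $z\in S_Y$, with
$$
\|g-f\|<\eps,\qquad \|u-\vec p\,\|<\eps,\qquad \dist(\bar x,[x,y])<r.
$$
\end{theorem}

One lemma is needed. In it and in the proof of the theorem, we write $\delta=\delta_X$.

\begin{lemma}\label{lem:step}
Let $X$ be uniformly convex and let $0<t<1$. Suppose that $f\in\Lip(X,Y)$ and a pair $p=(a,b)$ satisfy $\|f[p]\|>\|f\|-t\delta(t)$. Then there are $h\in\Lip(X,\R)$ with $\|h\|\leq2$ and $v\in S_Y$ such that $F=f+t\,h(\cdot)\,v$ has the following property. Every pair $q=(c,d)$ with $\|F[q]\|>\|F\|-t\delta(t)$ satisfies, after being reversed if necessary,
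$$
\|\vec q-\vec p\,\|<t\qquad\text{and}\qquad\|c-a\|<|p|.
$$
\end{lemma}

\begin{proof}
Choose $v\in S_Y$ with $f[p]=\|f[p]\|\,v$ and $x^*\in S_{X^*}$ with $x^*(\vec p\,)=1$. Put
$$
\tau(w)=\max\{|p|-\|w-a\|,\,0\}\quad(w\in X),\qquad h=x^*+\tau-\tau(0).
$$
Both $x^*$ and $\tau$ are $1$-Lipschitz and have slope $1$ at $p$. Hence $\|h\|\leq2$ and $\|F\|\geq\|F[p]\|=\|f[p]\|+2t$. For $q$ as in the statement, it follows that
\begin{equation}\label{eq:key}
\|f\|+t\,|h[q]|\ \geq\ \|F[q]\|\ >\ \|f\|+2t-2t\delta(t).
\end{equation}
Reversing $q$ if necessary, we get
$$
x^*(\vec q\,)+\tau[q]=h[q]>2-2\delta(t).
$$
Both summands are at most $1$, so both exceed $1-2\delta(t)>0$. For the first, \eqref{eq:uc} gives $\|\vec q-\vec p\,\|<t$. For the second, we obtain $\tau(c)>\tau(d)\geq0$, which means that $\|c-a\|<|p|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $t_n=\eps/6^n$, so that $\sum_{n\geq1}t_n=\eps/5$ and $t_1\delta(t_1)=\eta$. We construct maps $f_n\in\Lipk(X,Y)$ and pairs $p_n=(a_n,b_n)$ with
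\begin{equation}\label{eq:ind}
\|f_n[p_n]\|>\|f_n\|-t_n\delta(t_n)\qquad\text{and}\qquad|p_n|<r/2^n.
\end{equation}
Let $f_1=f$, and use \eqref{eq:short} to choose $p_1$ in $[x,y]$ with $\vec p_1=\vec p$. Given $f_n$ and $p_n$, let $f_{n+1}$ be the map $F$ which Lemma~\ref{lem:step} provides for $f_n$, $p_n$ and $t_n$. It is Lipschitz compact, since the slopes of $f_{n+1}-f_n$ form a bounded subset of a line. By the definition of the norm and \eqref{eq:short}, some pair $p_{n+1}$ satisfies \eqref{eq:ind} for $f_{n+1}$. As $t_{n+1}\delta(t_{n+1})\leq t_n\delta(t_n)$, the lemma applies to $q=p_{n+1}$. After reversing $p_{n+1}$ if necessary, which does not affect \eqref{eq:ind}, we have
$$
\|f_{n+1}-f_n\|\leq2t_n,\qquad\|\vec p_{n+1}-\vec p_n\|<t_n,\qquad\|a_{n+1}-a_n\|<r/2^n.
$$

These bounds are summable. Therefore $f_n\longrightarrow G\in\Lip(X,Y)$, $\vec p_n\longrightarrow u\in S_X$ and $a_n\longrightarrow\bar x\in X$, where
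$$
\|G-f\|\leq2\eps/5,\qquad\|u-\vec p\,\|<\eps/5,\qquad\dist(\bar x,[x,y])\leq\|\bar x-a_1\|<r.
$$
By \eqref{eq:ind}, also $b_n\longrightarrow\bar x$ and $\|G[p_n]\|\longrightarrow\|G\|$.

Finally, let $g=G/\|G\|$. Then $\|g-f\|\leq\bigl|1-\|G\|\bigr|+\|G-f\|\leq4\eps/5$. For every $n$, the slopes of $G$ lie within $\|G-f_n\|$ of the totally bounded set of slopes of $f_n$, so $g$ is Lipschitz compact. Since $\|g[p_n]\|\longrightarrow1$, a subsequence of $(g[p_n])$ converges to some $z\in S_Y$.
\end{proof}

Compactness served only to produce the vector $z$. Uniform convexity of $Y$ can do this instead.

\begin{cor}\label{cor:uc}
Let $X$ be uniformly convex, and let $Y$ be finite-dimensional or uniformly convex. Then $(X,Y)$ has the LDirA-BPBp for Lipschitz maps.
\end{cor}

\begin{proof}
If $Y$ is finite-dimensional, then $\Lipk(X,Y)=\Lip(X,Y)$ and Theorem~\ref{thm:main} applies.

If $Y$ is uniformly convex, repeat the construction for $f\in S_{\Lip(X,Y)}$ with $\delta=\min\{\delta_X,\delta_Y\}$ in place of $\delta_X$, also in the definition of $\eta$. This function is positive and nondecreasing, and \eqref{eq:uc} holds for it in both spaces. We only have to show that $(G[p_n])$ converges. The construction gives
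$$
f_{n+1}=f_n+t_nh_n(\cdot)\,v_n,\qquad f_n[p_n]=\|f_n[p_n]\|\,v_n,\qquad 0<h_n[p_{n+1}]\leq2.
$$
Take $y^*\in S_{Y^*}$ with $y^*(v_{n+1})=1$. By the second inequality in \eqref{eq:key},
$$
\|f_n\|+t_n\,h_n[p_{n+1}]\,y^*(v_n)\ \geq\ y^*\bigl(f_{n+1}[p_{n+1}]\bigr)\ >\ \|f_n\|+2t_n-2t_n\delta(t_n).
$$
Thus $y^*(v_n)>1-\delta(t_n)$, and \eqref{eq:uc} gives $\|v_{n+1}-v_n\|<t_n$. So $(v_n)$ converges to some $z\in S_Y$, and $\lim_nG[p_n]=\lim_nf_n[p_n]=\|G\|\,z$.
\end{proof}

For finite-dimensional polyhedral $Y$, this corollary is already in \cite[Section~4]{CCM}.

\section{Denseness of Lipschitz maps attaining their norm through a derivative}\label{sec:RNP}

Following \cite{Gode,CCM}, let $\D(\R,Y)$ be the set of those $g\in\Lip(\R,Y)$ which have a derivative of norm $\|g\|$ at some point.

\begin{theorem}[{\cite[Theorem 3.1]{CCM}}]
For a Banach space $Y$, these assertions are equivalent:
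\begin{enumerate}
\item[(i)] $Y$ has the Radon-Nikod\'ym property;
\item[(ii)] $\D(\R,Y)$ is dense in $\Lip(\R,Y)$;
\item[(iii)] the maps having a point of differentiability are dense in $\Lip(\R,Y)$.
\end{enumerate}
\end{theorem}

As in \cite{CCM}, we rely on the classical result \cite[Theorem 5.21]{BL}. It states that (i) holds if and only if every Lipschitz map $\psi\colon[0,1]\longrightarrow Y$ is differentiable almost everywhere, and also if and only if every such $\psi$ has, for each $\eps>0$, a point $s$ of \emph{$\eps$-differentiability}. The latter means that some $v\in Y$ satisfies $\|\psi(s+h)-\psi(s)-hv\|\leq\eps|h|$ for all small $h$.

The gain in this section is modest. Our proof of (i)$\Rightarrow$(ii) avoids Bochner integrals and representable operators, while (iii)$\Rightarrow$(i) is essentially the argument of \cite{CCM}.

\begin{proof}
(i)$\Rightarrow$(ii). Every $g\in\Lip(\R,Y)$ is differentiable almost everywhere, and composing with functionals shows that $\|g\|=\operatorname{ess\,sup}_t\|g'(t)\|$. Given $f$ with $\|f\|=1$ and $0<\eps<1$, put
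$$
K(t)=\int_0^t\min\bigl\{\eps,\,1-\|f'(s)\|\bigr\}\,ds.
$$
The set where $\|f'(t)\|>1-\eps$ has positive measure, so it contains a point $t_0$ with $K'(t_0)=1-\|f'(t_0)\|$. Let $v=f'(t_0)/\|f'(t_0)\|$ and $g=f+K(\cdot)\,v$. Then $\|g-f\|\leq\eps$, $\|g'(t)\|\leq1$ almost everywhere, and $g'(t_0)=v$. Hence $g\in\D(\R,Y)$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $\psi\colon[0,1]\longrightarrow Y$ be Lipschitz and let $\eps>0$. Adding a linear map does not change the points of $\eps$-differentiability, so we may assume that $\|\psi(s)-\psi(s')\|>\eps|s-s'|$ for $s\neq s'$. Put $f(t)=\psi(\dist(t,2\Z))-\psi(0)$. Some $g$ with $\|g-f\|<\eps$ is differentiable at a point $t_0$, and then $f$ is $\eps$-differentiable at $t_0$. If $t_0$ were an integer, then $f(t_0+h)=f(t_0-h)$, and adding the estimates for $h$ and $-h$ would give $\|f(t_0+h)-f(t_0)\|\leq\eps|h|$ for small $h$, contrary to our assumption. So $\dist(\cdot,2\Z)$ is an isometry near $t_0$, and $\psi$ is $\eps$-differentiable at $\dist(t_0,2\Z)$.
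\end{proof}

\end{document}
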